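\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rim}{rim}
\DeclareMathOperator{\aut}{aut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Irreducible $P$-partition generating functions]{Infinitesimal characters and irreducible $P$-partition generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

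\begin{abstract}
McNamara and Ward asked whether the generating function $K_P$ of a connected labeled poset $P$ is always irreducible in the algebra of quasisymmetric functions. This is known for natural labelings, for chains, and for skew shapes. We prove that it holds for almost all labeled posets, and for every poset suitably glued from naturally labeled posets, strictly labeled posets, and wave shapes, a class containing the three known cases. For an arbitrary labeled poset, we show that $K_P$ has at most as many irreducible factors as the labeling has local minima on the \emph{rim} of $P$, and hence at most the width of $P$. We also construct a family of quasisymmetric power sum bases in which $K_P$ is positive for all natural labelings. The question remains open in full generality.
\end{abstract}

\section{Introduction}

A labeled poset $P$ has a generating function $K_P$ in the algebra $\QSym$ of quasisymmetric functions. It enumerates the order-preserving maps from $P$ to the positive integers that are strict along the edges where the labeling decreases. Skew Schur functions and fundamental quasisymmetric functions are special cases. If $P$ is disconnected, then $K_P$ is the product of the generating functions of its components. McNamara and Ward \cite{MW} asked whether this is the only way for $K_P$ to factor: is $K_P$ irreducible whenever $P$ is connected? In this paper, we show that the answer is yes for almost all labeled posets and for several explicit families, and we bound the number of factors for every labeled poset. We do not settle the question in general.

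Three main cases were known. Lam and Pylyavskyy \cite{LP} treated labeled chains, Reiner, Shaw, and van Willigenburg \cite{RSvW} treated skew shapes, and Liu and Weselcouch \cite{LW} treated natural labelings. The last result rests on \emph{infinitesimal characters}, which are linear functionals that vanish on products. Liu and Tang \cite{LT} later showed that such functionals govern the maps from $\QSym$ to the shuffle algebra, and hence the quasisymmetric power sum bases. Infinitesimal characters cannot answer the question on their own, since all of them vanish on $s_{22}=h_2^2-h_1h_3$.

In Section~\ref{sec:infchars}, we attach an infinitesimal character to each generic vector with sum zero, and we compute its value on $K_P$ as an average of Euler characteristics. Liu and Tang note that they know no general construction of infinitesimal characters of $\QSym$. This gives one, and it yields a family of power sum bases in which $K_P$ is positive for all natural labelings.

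Next, in Section~\ref{sec:counting}, we count factors by means of leading terms. The key observation is that a certain leading term of \emph{every} nonconstant homogeneous quasisymmetric function is divisible by the same linear form. This bounds the number of irreducible factors of $K_P$ for an arbitrary labeled poset (Theorem~\ref{thm:rim}), and it gives short proofs of the results on chains and skew shapes. We also show that a layer of $P$ can often be removed without losing any factor.

In Section~\ref{sec:wave}, we prove irreducibility for posets glued from naturally labeled posets, strictly labeled posets, and wave shapes (Theorem~\ref{thm:glued}). This class contains the three known cases, all labeled trees, and all the connected shapes that index the wave Schur functions of \cite{LP}.

Finally, in Section~\ref{sec:random}, we use the map to the shuffle algebra to give an irreducibility criterion for posets with two levels. We deduce that $K_P$ is irreducible for a proportion $1-o(1)$ of all partial orders on $\{1,\dots,n\}$ (Theorem~\ref{thm:random}).

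\section{Preliminaries}

We work over a field of characteristic zero and write $[n]=\{1,\dots,n\}$. See \cite{GR} for the standard facts about $\QSym$ used below.

\subsection{Quasisymmetric functions and the shuffle algebra}

The graded Hopf algebra $\QSym$ has a monomial basis $\{M_\alpha\}$ and a fundamental basis $\{L_\alpha\}$, indexed by compositions. It is a polynomial ring on homogeneous generators \cite{MR}. For $f\ne0$, we write $\nu(f)$ for the number of irreducible factors of $f$, counted with multiplicity. Factors of a homogeneous element are homogeneous.

An \emph{infinitesimal character} of $\QSym$ is a linear functional that vanishes on $1$ and on every product of two homogeneous elements of positive degree. Suppose that $f$ is homogeneous of degree $N$ and some infinitesimal character is nonzero on $f$. Then $f$ is irreducible. Moreover, $f$ can be taken as one of the free generators of $\QSym$, together with free generators of the subalgebra $\QSym_{<N}$ generated by the elements of degree less than $N$.

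The \emph{shuffle algebra} $\Sh$ has a basis of words $\langle\alpha\rangle$, where $\alpha$ is a composition whose parts we call letters. Its product is shuffling and its coproduct is deconcatenation. It is isomorphic to $\QSym$, so $\Sh$ and $\Sh\otimes\Sh$ are domains. Let $\Delta_\alpha$ be the component of the iterated coproduct in multidegree $\alpha$, and let $\aut(\alpha)$ be the product of the factorials of the multiplicities of the parts of $\alpha$.

\begin{prop}[{\cite[\S\S3--5]{LT}}]\label{prop:LT}
For any infinitesimal character $\xi$ of $\QSym$, the formula
\[
\Psi_\xi(f)=\sum_\alpha\bigl(\xi^{\otimes\ell(\alpha)}\Delta_\alpha(f)\bigr)\langle\alpha\rangle
\]
defines a map of graded Hopf algebras $\QSym\to\Sh$. If $\xi(M_n)=1$ for all $n\ge1$, then $\Psi_\xi$ is an isomorphism, and the elements $\aut(\alpha)\Psi_\xi^{-1}\langle\alpha\rangle$ form a quasisymmetric power sum basis.
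\end{prop}

\subsection{Labeled posets}

A \emph{labeled poset} is a finite poset $P$ with an injection $\omega\colon P\to\R$. An \emph{edge} is a cover relation $a\lessdot b$. It is \emph{weak} if $\omega(a)<\omega(b)$ and \emph{strict} otherwise. We call $P$ \emph{natural} if all its edges are weak, and \emph{strict} if all its edges are strict. An element is a \emph{local minimum} if its label is smaller than the labels of all its neighbors in the Hasse diagram. Convex subsets of $P$ inherit a labeling.

A \emph{$P$-partition} is a map $\sigma\colon P\to\mathbb Z_{>0}$ such that $\sigma(a)\le\sigma(b)$ for every weak edge $a\lessdot b$ and $\sigma(a)<\sigma(b)$ for every strict edge. The \emph{generating function} of $P$ is
\[
K_P=\sum_\sigma\prod_{p\in P}x_{\sigma(p)}.
\]
It depends on $\omega$ only through the types of the edges. It is the sum of the $L_\alpha$ as $\alpha$ runs over the descent compositions of the linear extensions of $P$, so the functions $K_P$ span $\QSym$. We have
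\begin{equation}\label{eq:coproduct}
K_{P\sqcup Q}=K_PK_Q\qquad\text{and}\qquad \Delta(K_P)=\sum_I K_I\otimes K_{P\setminus I},
\end{equation}
where $I$ runs over the order ideals of $P$. Complementing and reversing compositions give algebra involutions of $\QSym$ \cite[\S2]{LP}. Hence $\nu(K_P)$ does not change if we exchange weak and strict edges or turn $P$ upside down.

Let $\zeta_x(f)=f(x,0,0,\dots)$, and let $\bar\zeta_y$ be the convolution inverse of the character $\zeta_{-y}$. By the antipode formula, $\bar\zeta_y(L_\alpha)$ is $y^n$ if $\alpha=(1^n)$ and is zero otherwise. Therefore
\begin{equation}\label{eq:zeta}
\zeta_x(K_P)=\begin{cases}x^{|P|}&\text{if $P$ is natural},\\0&\text{otherwise},\end{cases}
\qquad
\bar\zeta_y(K_P)=\begin{cases}y^{|P|}&\text{if $P$ is strict},\\0&\text{otherwise}.\end{cases}
\end{equation}

\begin{defn}
A labeled poset is \emph{glued} from connected labeled posets $P_1,\dots,P_t$, its \emph{pieces}, if it is obtained by starting with $P_1$ and, for $i=2,\dots,t$, identifying one element of $P_i$ with one element of the poset built so far.
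\end{defn}

The edges of a glued poset are those of its pieces, and they keep their types. Every cycle of the Hasse diagram lies in one piece, so these types do come from a labeling.

\section{Infinitesimal characters from half-spaces}\label{sec:infchars}

For a real function $v$ on a finite set, let $v(U)$ be the sum of its values on a subset $U$. We call $v$ \emph{generic} if its total sum is zero and $v(U)\ne0$ for every nonempty proper subset $U$.

\begin{defn}
Let $u\colon[n]\to\R$ be generic, and let $\pi$ be a uniformly random permutation of $[n]$. Define the linear functional $\xi_u$ on $\QSym$ to be zero outside degree $n$ and to satisfy
\[
\xi_u(M_\alpha)=(-1)^{\ell(\alpha)-1}\Pr\bigl[\,u\bigl(\pi[\alpha_1+\dots+\alpha_k]\bigr)<0\text{ for all }1\le k<\ell(\alpha)\,\bigr]
\]
for all compositions $\alpha$ of $n$.
\end{defn}

These functionals are symmetrizations of the Dynkin elements, or generalized retarded functions, of the braid arrangement \cite{AM,NO}; see \cite{MNT} for related Lie idempotents. We give a direct proof of the properties that we need.

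Let $\chi$ be the Euler characteristic of semialgebraic sets \cite{vdD}. It is additive and multiplicative, and it equals $(-1)^d$ on a nonempty relatively open convex set of dimension $d$. If $O$ is a relatively open convex cone and $v$ is a linear functional, then
\begin{equation}\label{eq:cone}
\chi\bigl(O\cap\{v\ge0\}\bigr)=\begin{cases}(-1)^{\dim O}&\text{if $v\ge0$ on $O$},\\0&\text{otherwise}.\end{cases}
\end{equation}
Indeed, in the second case the intersection is either empty or the disjoint union of two relatively open convex sets of consecutive dimensions.

Let $C(P)\subseteq\R^P/\R\one$ be the cone of real-valued maps satisfying the inequalities that define a $P$-partition. We regard a function $v\colon P\to\R$ with sum zero as the functional $\sigma\mapsto\sum_pv(p)\sigma(p)$, and we put
\[
\chi_v(P)=\chi\bigl(C(P)\cap\{v\ge0\}\bigr).
\]

\begin{lemma}\label{lem:chi}
Let $v\colon P\to\R$ be generic. Below, $I$ runs over the nonempty proper ideals of $P$.
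\begin{enumerate}[(i)]
\item If $P$ is disconnected, then $\chi_v(P)=0$.
\item If $P$ is connected and natural, then $\chi_v(P)$ is $1$ if $v(I)>0$ for all $I$, and $0$ otherwise.
\item If $P$ is connected and strict, then $\chi_v(P)$ is $(-1)^{|P|-1}$ if $v(I)<0$ for all $I$, and $0$ otherwise.
\item If $P$ is glued from $P_1,\dots,P_t$, then restriction identifies $C(P)$ with $\prod_iC(P_i)$. If $v_1,\dots,v_t$ are the corresponding components of the functional $v$, then they are generic and $\chi_v(P)=\prod_i\chi_{v_i}(P_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $P'$ be a component. The cone $C(P)$ is invariant under translation along $\one_{P'}$, and $v(P')\ne0$. Thus $C(P)\cap\{v\ge0\}$ has $[0,\infty)$ as a direct factor, and $\chi([0,\infty))=0$.

For (ii), $C(P)$ is the closed pointed cone generated by the vectors $-\one_I$. Its intersection with $\{v\ge0\}$ is again a closed pointed cone, whose Euler characteristic is $1$ if it is $\{0\}$ and $0$ otherwise. For (iii), $C(P)$ is the interior of the cone generated by the $-\one_I$, so \eqref{eq:cone} applies.

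For (iv), the identification follows from the definition of gluing. The sum of $v_i$ over $U\subseteq P_i$ is the sum of $v$ over $U$ together with everything attached to $U$ outside $P_i$, so $v_i$ is generic. Decompose each $C(P_i)$ into relatively open convex cones. The functional $v$ is nonnegative on a product of such cones exactly when each $v_i$ is nonnegative on its factor. The product formula now follows from \eqref{eq:cone}.
\end{proof}

\begin{thm}\label{thm:xi}
Let $u\colon[n]\to\R$ be generic. Then $\xi_u$ is an infinitesimal character. If $|P|=n$, then $\xi_u(K_P)$ is the average of $\chi_{u\circ\beta}(P)$ over all bijections $\beta\colon P\to[n]$.
\end{thm}

\begin{proof}
Let $\tau$ run over the surjective $P$-partitions $P\to[\ell]$, for all $\ell$. Then $K_P=\sum_\tau M_{\alpha(\tau)}$, where $\alpha(\tau)$ lists the sizes of the fibers of $\tau$. Likewise, $C(P)$ is the disjoint union of the relatively open simplicial cones generated by the vectors $-\one_{\tau^{-1}[k]}$ for $1\le k<\ell$. By \eqref{eq:cone}, the cone of $\tau$ contributes $(-1)^{\ell-1}$ to $\chi_v(P)$ if $v(\tau^{-1}[k])<0$ for all these $k$, and it contributes zero otherwise. Its average contribution over $v=u\circ\beta$ is therefore $\xi_u(M_{\alpha(\tau)})$, which proves the formula.

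By Lemma~\ref{lem:chi}(i), $\xi_u(K_PK_Q)=0$ for nonempty $P$ and $Q$. Since the functions $K_P$ span $\QSym$, it follows that $\xi_u$ is an infinitesimal character.
\end{proof}

\begin{cor}
Choose a generic $u_n\colon[n]\to\R$ for each $n\ge1$. Then $\xi=\sum_n\xi_{u_n}$ determines a quasisymmetric power sum basis, in which $K_P$ has nonnegative coefficients for every natural $P$.
\end{cor}

\begin{proof}
We have $\xi(M_n)=1$, and $\xi(K_R)\ge0$ for natural $R$ by Lemma~\ref{lem:chi}. Now apply Proposition~\ref{prop:LT} and \eqref{eq:coproduct}.
\end{proof}

\begin{example}
For $u_n=(n-1,-1,\dots,-1)$, we get $\xi(M_\alpha)=(-1)^{\ell(\alpha)-1}\alpha_{\ell(\alpha)}/|\alpha|$. This is the infinitesimal character of the type I basis \cite[\S6.1]{LT}, for which the positivity is due to Alexandersson and Sulzgruber \cite{AS}.
\end{example}

The case of the next result with a single natural piece recovers the irreducibility theorem of \cite{LW}.

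\begin{cor}\label{cor:linear}
If $P$ is glued from pieces that are each natural or strict, then some infinitesimal character is nonzero on $K_P$. In particular, $K_P$ is irreducible.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:chi}, there is a sign $\epsilon$ such that $\chi_v(P)\in\{0,\epsilon\}$ for all generic $v$. By Theorem~\ref{thm:xi}, it suffices to find one generic $v$ with $\chi_v(P)\neq0$.

For each edge $e$, choose $t_e>0$, with the numbers $t_e$ linearly independent over $\mathbb Q$. Let $p_e$ and $q_e$ be the ends of $e$, where $\omega(p_e)<\omega(q_e)$, and put $v=\sum_et_e(\one_{p_e}-\one_{q_e})$. Since $P$ is connected, $v$ is generic. Its component $v_i$ is the same sum taken over the edges of $P_i$. Thus $v_i$ is positive on the nonempty proper ideals of a natural piece and negative on those of a strict piece. Hence $\chi_v(P)\ne0$.
\end{proof}

\section{Counting irreducible factors}\label{sec:counting}

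We now give two upper bounds for $\nu(K_P)$. Both remain useful when all infinitesimal characters vanish on $K_P$.

\subsection{The rim}

For $f\in\QSym$, define
\[
R_f(x,y)=(\bar\zeta_y\otimes\zeta_x\otimes\id)\Delta^2(f)\in\QSym[x,y].
\]
For $f\ne0$, let $\rho(f)$ be the part of $R_f$ of highest total degree in $x$ and $y$. The map $f\mapsto R_f$ is an algebra map, so $\rho(fg)=\rho(f)\rho(g)$.

\begin{prop}\label{prop:mult}
If $f\ne0$ is homogeneous, then $(x+y)^{\nu(f)}$ divides $\rho(f)$.
\end{prop}

\begin{proof}
It suffices to show that $x+y$ divides $\rho(g)$ for every nonzero homogeneous $g$ of positive degree. We have $R_g(x,0)=g(x,x_1,x_2,\dots)$, which depends on $x$. So $\rho(g)$ has positive degree in $x$ and $y$. On the other hand, $\bar\zeta_{-x}$ is the inverse of $\zeta_x$, so $R_g(x,-x)=g$ does not depend on $x$. Therefore $\rho(g)$ vanishes at $y=-x$.
\end{proof}

\begin{defn}
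The \emph{rim} of $P$ is the ideal $\rim(P)$ consisting of the elements $p$ for which there is no chain $a\lessdot b\le c\lessdot d\le p$ in which $a\lessdot b$ is weak and $c\lessdot d$ is strict.
\end{defn}

This notion should be compared with the generalized ribbons of \cite[\S6]{LW}.

\begin{thm}\label{thm:rim}
For every labeled poset $P$, the number of irreducible factors of $K_P$ is at most the number of local minima of $\rim(P)$. In particular, it is at most the width of $P$.
\end{thm}

\begin{proof}
Let $J=\rim(P)$. By \eqref{eq:coproduct} and \eqref{eq:zeta},
\[
R_{K_P}=\sum_{I\subseteq I'}y^{|I|}x^{|I'\setminus I|}K_{P\setminus I'},
\]
summed over pairs of ideals such that $I$ is strict and $I'\setminus I$ is natural. For such a pair, the top of a weak edge lies outside $I$, while the bottom of a strict edge of $I'$ lies in $I$. Hence $I'\subseteq J$.

Let $J_0$ consist of the elements weakly below the bottom of a strict edge of $J$. Let $J_1$ consist of the elements of $J$ weakly above the top of a weak edge. By the definition of the rim, $J_0$ and $J_1$ are disjoint. The pair $(I,J)$ occurs in the sum exactly when $J_0\subseteq I\subseteq J\setminus J_1$.

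Let $S=J\setminus(J_0\cup J_1)$. Every element of $S$ is a local minimum of $J$. Conversely, a local minimum of $J$ has only weak edges going up and only strict edges going down in $J$. If it belonged to $J_0$ or $J_1$, then some chain in $J$ would have a weak edge before a strict one. So $S$ is the set of local minima of $J$.

Every element covered by an element of $S$ lies in the ideal $J_0$. Therefore $S$ is an antichain, and $J_0\cup S'$ is an ideal for all $S'\subseteq S$. It follows that
\begin{equation}\label{eq:rho}
\rho(K_P)=y^{|J_0|}x^{|J_1|}(x+y)^{|S|}K_{P\setminus J}.
\end{equation}
Proposition~\ref{prop:mult} now gives $\nu(K_P)\le|S|$.
\end{proof}

The bound by the width is attained by disjoint unions of chains. For a single chain, it says that $L_\alpha$ is irreducible, as was shown in \cite{LP}.

\begin{example}
Let $P$ be a connected skew shape with weak rows and strict columns. Its rim consists of the first cell of each diagonal. This is a ribbon along which the labels increase, so it has one local minimum. We recover the irreducibility of connected skew Schur functions \cite{RSvW}.
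\end{example}

\begin{example}
Let $Q$ be natural and $Q'$ be strict, each with a least element, and let $P$ be an ideal of $Q\times Q'$. Then $\rim(P)$ is the part of $P$ on the two axes. Its local minima are the maximal elements of $P\cap(\{\hat0\}\times Q')$. Thus $K_P$ is irreducible for every box in any dimension with each direction weak or strict. The same holds for every Young diagram in any dimension with one strict direction.
\end{example}

\subsection{Removing a layer}

The following lemma will be applied to both $\QSym$ and $\Sh$.

\begin{lemma}\label{lem:defect}
Let $H$ be $\QSym$ or $\Sh$. Let $\theta$ be a character of $H$, and put $\theta_x(h)=x^n\theta(h)$ for $h$ of degree $n$. For a nonzero homogeneous $f\in H$, let $d(f)$, $d^*(f)$, and $e(f)$ be the degree in $x$, the degree in $z$, and the total degree of
\[
(\theta_x\otimes\id\otimes\theta_z)\Delta^2(f)\in H[x,z].
\]
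If $e(f)=d(f)+d^*(f)$, then $\theta(g)=0$ for every factor $g$ of $f$ of positive degree.
\end{lemma}

\begin{proof}
The quantity $d+d^*-e$ is nonnegative and additive under products, so it vanishes on $g$. If $\theta(g)\ne0$, then $d(g)=d^*(g)=e(g)=\deg g$, a contradiction.
\end{proof}

Let $I_P$ be the largest natural ideal of $P$, and let $F_P$ be the largest natural filter. The fact that $K_P$ determines $K_{P\setminus I_P}$ goes back to \cite{MW}.

\begin{thm}\label{thm:peel}
If $I_P$ and $F_P$ are disjoint, then $\nu(K_P)\le\nu(K_{P\setminus I_P})$ and $\nu(K_P)\le\nu(K_{P\setminus F_P})$.
\end{thm}

\begin{proof}
Take $\theta=\zeta_1$ in Lemma~\ref{lem:defect}. The polynomial for $K_P$ is $\sum x^{|I|}z^{|F|}K_{P\setminus(I\cup F)}$, summed over disjoint pairs of a natural ideal $I$ and a natural filter $F$. So $d=|I_P|$, $d^*=|F_P|$, and $e=d+d^*$. Hence $\zeta_1(g)=0$ for every irreducible factor $g$ of $K_P$.

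Let $g^-$ be the leading coefficient in $x$ of $(\zeta_x\otimes\id)\Delta(g)$. Since $\zeta_1(g)=0$, it has positive degree. The map $g\mapsto g^-$ is multiplicative and sends $K_P$ to $K_{P\setminus I_P}$. This proves the first inequality, and the second follows by turning $P$ upside down.
\end{proof}

\begin{cor}
Let $P$ be a graded labeled poset in which the type of an edge depends only on its rank. If the subposet on some two consecutive ranks is connected, then $K_P$ is irreducible.
\end{cor}

\begin{proof}
We may assume that the edges between these two ranks are weak. Deleting the strict edges divides the ranks into consecutive layers. As long as there are at least two layers, $I_P$ is the bottom one and $F_P$ is the top one, so Theorem~\ref{thm:peel} lets us remove either. We may therefore reduce to the layer containing the given ranks. It is natural and connected, so Corollary~\ref{cor:linear} applies.
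\end{proof}

\section{Wave shapes}\label{sec:wave}

We next consider skew diagrams in which the type of an edge is determined by its direction and by the diagonals that it joins. Their generating functions are the wave Schur functions of \cite{LP}. Their rims may have many local minima.

\begin{defn}
Fix a type $\mathbf p_c$, weak or strict, for each integer $c$. Let $a_1<\dots<a_r$ and $b_1<\dots<b_r$ be integers with $a_i\le b_i$. The \emph{wave shape} $W(a,b)$ has elements $(i,c)$ for $a_i<c\le b_i$. Its edges are $(i,c)\lessdot(i,c+1)$, of type $\mathbf p_c$, and $(i+1,c+1)\lessdot(i,c)$, of the type opposite to $\mathbf p_c$. We call $i$ the \emph{row} and $c$ the \emph{content} of $(i,c)$.
\end{defn}

This is a skew diagram with rows numbered from the bottom. If all rows are nonempty, it is connected exactly when $a_{i+1}\le b_i$ for all $i<r$. In that case we call $(1,a_1+1)$ and $(r,b_r)$ its \emph{tips}. They are the only elements of smallest and largest content.

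\begin{thm}\label{thm:glued}
Suppose that $P$ is glued from pieces, each of which is natural, is strict, or is a connected wave shape that shares only its tips with other pieces. Then $K_P$ is irreducible.
\end{thm}

We call such posets \emph{admissible}. Different pieces may use different sequences $\mathbf p$. A wave shape with one row is a chain, which we regard as glued from its edges, so a \emph{wave piece} will always have at least two rows.

As in the case of skew shapes \cite{RSvW}, we will find a free generator of $\QSym$ in the corner of a determinant. We then use a congruence to exclude the factors of its cofactor.

\subsection{Determinants}

The following is a weighted form of the Jacobi--Trudi formula of \cite{LP}.

\begin{lemma}\label{lem:JT}
Give an element of content $c$ the weight $x_{c,k}$ when it takes the value $k\in[m]$. Let $g(a,b)$ be the weighted generating function of the single row with contents $a+1,\dots,b$, where $g(a,a)=1$ and $g(a,b)=0$ for $a>b$. Then the weighted generating function of $W(a,b)$ is $\det(g(a_i,b_j))$.
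\end{lemma}

\begin{proof}
Let $\delta_c$ be $0$ if $\mathbf p_c$ is weak and $1$ if it is strict. Consider the planar network on $\mathbb Z\times[m+1]$ with arcs $(c,k)\to(c,k+1)$ of weight $1$ and arcs $(c-1,k)\to(c,k+\delta_c)$ of weight $x_{c,k}$, for $k\in[m]$. Paths from $(a,1)$ to $(b,m+1)$ are enumerated by $g(a,b)$.

Encode the values of $\sigma$ on row $i$ by a path from $(a_i,1)$ to $(b_i,m+1)$. Paths $i$ and $i+1$ both visit the line $c$ exactly when $a_{i+1}\le c\le b_i$. They are disjoint exactly when $\sigma(i+1,c+1)<\sigma(i,c)+\delta_c$ for all such $c$, which is the condition imposed by the edges between the two rows. The result follows from the Lindstr\"om--Gessel--Viennot lemma.
\end{proof}

Let $W=W(a,b)$ be a wave piece of an admissible poset $P$. Then $P$ consists of $W$, an admissible poset $Q'$ attached at the first tip, and an admissible poset $Q''$ attached at the second tip. (Either may consist of the tip alone.) We absorb the sums over $Q'$ and $Q''$ into the weights of the two extreme contents and let $m$ grow. Lemma~\ref{lem:JT} gives
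\begin{equation}\label{eq:det}
K_P=\det\mathsf M,\qquad \mathsf M_{ij}=\begin{cases}K_{P_{ij}}&\text{if }a_i\le b_j,\\0&\text{otherwise}.\end{cases}
\end{equation}
Here $P_{ij}$ is the row with contents $a_i+1,\dots,b_j$, with $Q'$ attached at its start if $i=1$ and $Q''$ attached at its end if $j=r$. The minor complementary to $\mathsf M_{1r}$ is $K_{W^\circ}$, where
\[
W^\circ=W\bigl((a_2,\dots,a_r),(b_1,\dots,b_{r-1})\bigr).
\]
The \emph{skeleton} $\overline P$ of $P$ is obtained by replacing every wave piece by a single row with the same range of contents.

\begin{lemma}\label{lem:top}
Let $P$ be admissible and let $N=|\overline P|$. Then $K_P=AK_{\overline P}+B$ with $A,B\in\QSym_{<N}$. Moreover, $A=\pm\prod_WK_{W^\circ}$, where $W$ runs over the wave pieces of $P$.
\end{lemma}

\begin{proof}
We induct on the number of wave pieces, the case of none being trivial. In \eqref{eq:det}, each nonempty $P_{ij}$ is admissible and has fewer wave pieces than $P$. For $(i,j)\ne(1,r)$, its skeleton has fewer than $N$ elements, so $\mathsf M_{ij}\in\QSym_{<N}$ by induction. The poset $P_{1r}$ has skeleton $\overline P$. Expand the determinant along its first row and apply the inductive hypothesis to $P_{1r}$.
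\end{proof}

We also need a variant of the Desnanot--Jacobi identity. Write $\mathsf M[k,l]$ for the principal minor of $\mathsf M$ on the indices $k,\dots,l$, which is $1$ if $k>l$.

\begin{lemma}\label{lem:split}
Let $\mathsf M$ be an $r\times r$ matrix over a commutative $\mathbb Q$-algebra, and let $1\le i\le j<r$. Let $\mathsf C$ be its submatrix on rows $i+1,\dots,j+1$ and columns $i,\dots,j$. Suppose that all other entries in rows $i+1,\dots,r$ and columns $1,\dots,j$ vanish. Then
\[
\mathsf M[1,r]\;\mathsf M[i+1,j]\equiv\mathsf M[1,j]\;\mathsf M[i+1,r]\pmod{\det\mathsf C}.
\]
\end{lemma}

\begin{proof}
We may take the entries not required to vanish to be indeterminates. Then $\det\mathsf C$ is irreducible and does not divide $\mathsf M[i+1,j]$. So it suffices to prove equality for complex matrices with $\det\mathsf C=0$ and $\mathsf M[i+1,j]\ne0$.

For such a matrix, the submatrix on rows $i+1,\dots,r$ and columns $1,\dots,j$ has rank $j-i$. Hence the Schur complement of the principal block on $i+1,\dots,j$ vanishes in rows $j+1,\dots,r$ and columns $1,\dots,i$. This Schur complement is therefore block triangular. Its diagonal blocks have determinants $\mathsf M[1,j]/\mathsf M[i+1,j]$ and $\mathsf M[i+1,r]/\mathsf M[i+1,j]$, and the identity follows.
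\end{proof}

\subsection{Proof of Theorem~\ref{thm:glued}}

We induct on $|P|$. By Corollary~\ref{cor:linear}, we may take $K_{\overline P}$ as a free generator of $\QSym$, and by Lemma~\ref{lem:top}, $K_P$ has degree one in this generator. So if $K_P$ is reducible, it has an irreducible factor that divides $K_{W^\circ}$ for some wave piece $W=W(a,b)$. The components of $W^\circ$ are smaller connected wave shapes. By induction, the factor is $K_C$, up to a scalar, for one such component $C$.

Say that $C$ consists of rows $i,\dots,j$ of $W^\circ$. Then $K_C$ is the minor of the matrix $\mathsf M$ of \eqref{eq:det} on rows $i+1,\dots,j+1$ and columns $i,\dots,j$. Since $C$ is a component, we have $a_{i+1}>b_{i-1}$ if $i>1$, and $a_{j+2}>b_j$ if $j<r-1$. Thus Lemma~\ref{lem:split} applies, and it shows that $K_C$ divides $\mathsf M[1,j]\,\mathsf M[i+1,r]$.

By Lemma~\ref{lem:JT}, $\mathsf M[1,j]=K_{P'}$, where $P'$ consists of rows $1,\dots,j$ of $W$ with $Q'$ attached. Similarly $\mathsf M[i+1,r]=K_{P''}$, where $P''$ consists of rows $i+1,\dots,r$ with $Q''$ attached. Both posets are admissible and smaller than $P$, so $K_{P'}$ and $K_{P''}$ are irreducible. However,
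\[
|C|=\sum_{l=i}^j(b_l-a_{l+1}),\qquad |P'|\ge\sum_{l=i}^j(b_l-a_l),\qquad |P''|\ge\sum_{l=i}^j(b_{l+1}-a_{l+1}),
\]
so both have larger degree than $K_C$. This contradiction completes the proof.\qed

\section{Almost all labeled posets}\label{sec:random}

A partial order on $[n]$ is a labeled poset in which each element is its own label, and every labeled poset with $n$ elements is isomorphic to one of these. In this section, we prove the following result.

\begin{thm}\label{thm:random}
The proportion of partial orders $P$ on $[n]$ for which $K_P$ is irreducible tends to $1$ as $n\to\infty$.
\end{thm}

\subsection{Posets with two levels}

Let $Q=X\sqcup Y$ be a labeled poset without isolated elements, in which every edge goes up from $X$ to $Y$. Let $S$ be its set of local minima. By a \emph{smaller neighbor} we mean a neighbor with a smaller label.

\begin{defn}\label{def:closure}
For $U\subseteq S$, define $T(U)\subseteq Q$ by going through the elements in increasing order of label:
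\begin{enumerate}[(i)]
\item an element of $S$ is in $T(U)$ if and only if it is in $U$;
\item an element of $X\setminus S$ is in $T(U)$ if and only if \emph{some} smaller neighbor is in $T(U)$;
\item an element of $Y\setminus S$ is in $T(U)$ if and only if \emph{every} smaller neighbor is in $T(U)$.
\end{enumerate}
\end{defn}

The set $T(U)$ increases with $U$, from $T(\varnothing)=\varnothing$ to $T(S)=Q$. It is an ideal, since it contains both the smaller and the larger neighbors of each of its elements in $Y$. Given an ordering $s_1,\dots,s_c$ of $S$, put $U_i=\{s_1,\dots,s_i\}$, and form the word with letters $|T(U_i)|-|T(U_{i-1})|$. Let $\Lambda\in\Sh$ be the sum of these words over all orderings of $S$.

Let $\eta$ be the derivative of $\bar\zeta_{-1}*\zeta_x$ at $x=1$. It is an infinitesimal character, because it is the derivative of a curve of characters at the counit. Up to scaling in each degree, it is the infinitesimal character of the type I basis. As in \cite{LW}, we study the shortest words in the resulting expansion.

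\begin{lemma}\label{lem:shortest}
The part of $\Psi_\eta(K_Q)$ consisting of the words of minimal length is $\pm\Lambda$.
\end{lemma}

\begin{proof}
Every nonempty convex subset $R$ of $Q$ is its own rim. By \eqref{eq:rho}, $\eta(K_R)=0$ unless $R$ has exactly one local minimum. In that case $\eta(K_R)=(-1)^t$, where $t$ is the number of elements of $R\cap X$ other than the local minimum.

So $\Psi_\eta(K_Q)$ is a signed sum over the chains of ideals $\varnothing=I_0\subset\dots\subset I_\ell=Q$ in which each block $I_i\setminus I_{i-1}$ has exactly one local minimum. Each element of $S$ is a local minimum of its block, so $\ell\ge|S|$. Equality holds exactly when every element outside $S$ has a smaller neighbor in its own block. The sign is then $(-1)^{|X\setminus S|}$.

Consider a chain with $\ell=|S|$. If $x\in X\setminus S$ lies in $I_i$, then so does its smaller neighbor in the same block. Conversely, if a neighbor of $x$ lies in the ideal $I_i$, then so does $x$. If $y\in Y\setminus S$ lies in $I_i$, then so do all its neighbors. Conversely, if all smaller neighbors of $y$ lie in $I_i$, then so does $y$, since one of them is in its block. Hence $I_i=T(I_i\cap S)$, and the chain comes from an ordering of $S$.

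Finally, given any ordering of $S$, each element outside $S$ enters the chain $T(U_i)$ at the same step as one of its smaller neighbors. So every ordering occurs.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $s\in S\cap Y$ and $k=|T(\{s\})|$. Suppose that
\[
|T(U\cup\{s'\})|-|T(U)|\ne k
\]
for all $U\subseteq S$ and $s'\in S\setminus U$ such that $T(U)$ meets $Y$. Then $K_Q$ is irreducible.
\end{prop}

\begin{proof}
Suppose that $K_Q$ is reducible. Since $\Psi_\eta$ is a graded algebra map and $\Sh$ is a domain graded by length, Lemma~\ref{lem:shortest} gives $\Lambda=fg$, where $f$ and $g$ are homogeneous of positive degree.

We have $k\ge2$ because $s$ has a neighbor. If $T(U)$ does not meet $Y$, then $T(U)=U$. So the hypothesis says that, in a word of $\Lambda$, the letter $k$ can be preceded only by $1$'s. In particular, the largest number of $k$'s in a word of $\Lambda$ is one. We may thus assume that $k$ occurs in $f$ and not in $g$.

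Give $\Sh\otimes\Sh$ two gradings: the number of $k$'s in the right factor, and the number of letters greater than $1$ in the left factor. The component of $\Delta(\Lambda)$ of degree one in the first grading has degree zero in the second. It is also a nonzero multiple of $\Delta(g)$. Hence $\Delta(g)$ has degree zero in the second grading, so $g$ is a scalar multiple of $\langle1,\dots,1\rangle$.

Let $\theta$ be the character of $\Sh$ that sends $\langle1^t\rangle$ to $1/t!$ and all other words to zero. Then $\theta(g)\ne0$. In the notation of Lemma~\ref{lem:defect}, $d(\Lambda)$ and $d^*(\Lambda)$ are the greatest lengths of an initial and a final run of $1$'s in a word of $\Lambda$.

An initial run of $1$'s uses only elements of $S\cap X$, since an element of $S\cap Y$ brings its neighbors into $T(U)$. A final run uses only elements of $S\cap Y$, since omitting an element of $S\cap X$ keeps its neighbors out of $T(U)$. So a longest initial run and a longest final run use disjoint subsets of $S$, and they can be realized in a single ordering. This gives $e(\Lambda)=d(\Lambda)+d^*(\Lambda)$, contradicting Lemma~\ref{lem:defect}.
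\end{proof}

\subsection{Proof of Theorem~\ref{thm:random}}

Kleitman and Rothschild \cite{KR} proved that all but a proportion $o(1)$ of the partial orders on $[n]$ have three levels $A$, $B$, $C$, of sizes $(\frac14+o(1))n$, $(\frac12+o(1))n$, $(\frac14+o(1))n$, such that every edge goes up from $A$ to $B$ or from $B$ to $C$. For fixed levels, all but a proportion $o(1)$ of the choices of edges make $A$ the set of minimal elements and $C$ the set of maximal elements, so that the poset determines its levels.

It therefore suffices to work in the following model. Fix the three sizes, choose the partition of $[n]$ uniformly at random, and include each possible edge independently with probability $\frac12$. All estimates below are uniform in the sizes. Fix $\eps>0$; we show that $K_P$ is reducible with probability at most $2\eps+o(1)$.

\medskip\noindent\emph{Step 1: reduction to two levels.}
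By Chernoff bounds, the following hold with probability $1-o(1)$. Every element of $A\cup C$ has at least $n/5$ neighbors in $B$, and every element of $B$ has a neighbor in $C$. The set $B_0$ of elements of $B$ with no larger neighbor in $A$ lies in $(0.99n,n]$. The set $B_1$ of elements of $B$ with no smaller neighbor in $C$ lies in $[1,0.01n]$.

We assume these properties from now on. They imply that $I_P=A\cup B_0$ and $F_P=C\cup B_1$, and that these sets are disjoint. By Theorem~\ref{thm:peel}, it suffices to show that $K_Q$ is irreducible, where $Q=P\setminus I_P$. The two levels of $Q$ are $B\setminus B_0$ and $C$, and $Q$ has no isolated elements. The edges between $B$ and $C$ are independent of $B_0$, and the removal of $B_0$ does not affect the labels up to $n/10$.

Reveal the levels of the labels $t=1,2,\dots$ in order, together with the edges between $B$ and $C$ that join $t$ to smaller labels. For $t\le n/10$ and $n$ large, the label $t$ lies in each of $B$ and $C$ with conditional probability at least $\frac18$, even if the level of one further label is given. It follows that any label $t$ is a local minimum of $Q$ with probability at most $(15/16)^{\min(t-1,\lfloor n/10\rfloor)}$. Thus there is a constant $m$ such that $S\subseteq[m]$ with probability at least $1-\eps-o(1)$.

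Condition on what is revealed by the first $m$ labels, and let $s$ be the smallest element of $Q$. The rest of the argument treats the two levels alike. So, turning $Q$ upside down if necessary, we may assume that $s$ lies in the upper level $Y$.

\medskip\noindent\emph{Step 2: each $T(U)$ stabilizes.}
Fix a set $U$ of local minima in $[m]$. Build $T(U)$ by Definition~\ref{def:closure}, using rules (ii) and (iii) for all labels above $m$; this changes nothing if $S\subseteq[m]$. Let
\[
j_t=|Y\cap T(U)\cap[t]|\qquad\text{and}\qquad k_t=|(X\setminus T(U))\cap[t]|.
\]
We claim that for every $\eps'>0$ and every sufficiently large constant $m'$, the following holds with probability at least $1-\eps'-o(1)$: the numbers $j_{m'}$ and $k_{m'}$ differ, and the smaller one never increases after time $m'$.

For $m<t\le n/10$, the label $t$ increases $j$ with conditional probability $p\,2^{-k}$ and increases $k$ with conditional probability $p'2^{-j}$, where $j,k$ are the current values and $p,p'\in[\frac18,1]$. Suppose that the gap $|j-k|$ is $d$, and call either coordinate the smaller one if $d=0$. Given that a change occurs, it is the smaller coordinate that increases with probability at most
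\[
q_d=\frac1{1+2^{d-3}}.
\]
Otherwise the gap becomes $d+1$. Hence, starting from gap $d$, the smaller coordinate does not increase again before time $n/10$ with probability at least $\gamma_d=\prod_{i\ge d}(1-q_i)$. We have $\gamma_0>0$, and $\gamma_d\to1$ as $d\to\infty$.

It follows that $\min(j,k)$ increases at least $R$ times between times $m$ and $n/10$ with probability at most $(1-\gamma_0)^R$. Choose $R$ to make this at most $\eps'/3$, and put $L=m+R$. While $\min(j,k)\le L$, each label causes a change with conditional probability at least $2^{-L-3}$. Choose $d$ with $\gamma_d\ge1-\eps'/3$. If $m'$ is large enough, then the gap at time $m'$ exceeds $d$, except with further probability at most $\eps'/3$.

Thus, with probability at least $1-\eps'-o(1)$, the smaller coordinate is constant from time $m'$ to time $n/10$, and the larger one has reached $2^{-L-4}n/20$ by time $n/10$. After that, each label increases the smaller coordinate with probability exponentially small in $n$. This proves the claim.

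Taking $\eps'=2^{-m}\eps$, we may assume that the claim holds for all $U$ with the same constant $m'$. Call $U$ \emph{thin} if $j_{m'}\le k_{m'}$ and \emph{thick} otherwise. Let $H$ be the set of elements of $Q$ with label above $m'$. The claim has the following consequences.
\begin{enumerate}[(a)]
\item If $U$ is thin, then $T(U)\cap H$ consists of the elements of $X\cap H$ that have a neighbor in $Y\cap T(U)\cap[m']$.
\item If $U$ is thick, then $T(U)\cap H$ consists of $X\cap H$ and the elements of $Y\cap H$ that have no neighbor in $(X\setminus T(U))\cap[m']$.
\end{enumerate}
In either case, if $T(U)$ meets $Y$, then it meets $Y\cap[m']$.

\medskip\noindent\emph{Step 3: verifying the criterion.}
Condition on the levels, on $B_0$, and on all edges within $[m']$. Fix $U$ and $U'=U\cup\{s'\}$ such that $T(U)$ meets $Y\cap[m']$. There are at most $m2^m$ such pairs. Let $D$ be the value of
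\[
|T(\{s\})|+|T(U)|-|T(U')|
\]
computed using the descriptions (a) and (b). By Proposition~\ref{prop:criterion}, it suffices to show that $D=0$ with probability $o(1)$.

We have $D=D_0+\sum_{z\in H}\delta(z)$. Here $D_0$ is fixed by the conditioning, $|D_0|\le2m'$, and the integer $\delta(z)$ depends only on the level of $z$ and on its neighbors in $[m']$. The variables $\delta(z)$ are independent, and they are identically distributed on each level. Each level of $H$ has at least $n/5$ elements, and each possible set of neighbors has probability at least $2^{-m'}$. If $\delta$ is nonconstant on either level, then the Littlewood--Offord inequality gives $\Pr[D=0]=O(n^{-1/2})$.

Suppose instead that $\delta$ is constant on both levels. An element of $X\cap H$ adjacent to all of $Y\cap[m']$ lies in each of $T(\{s\})$, $T(U)$, and $T(U')$. So $\delta=1$ on $X\cap H$. An element of $H$ with no neighbor in $[m']$ lies in $T(V)$ exactly when $V$ is thick, whichever level it belongs to. So the two constants agree, and $\delta=1$ on all of $H$. Then $D\ge|H|-2m'>0$.

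Hence $K_Q$, and with it $K_P$, is irreducible with probability at least $1-2\eps-o(1)$. Since $\eps$ was arbitrary, the theorem follows.\qed

\begin{remark}
The methods above do not settle the question of McNamara and Ward even for all connected posets with two levels. Indeed, the shortest part of the type I expansion can be reducible for a connected poset \cite[Example 4.22]{LW}, so a complete proof will have to use more of $K_P$.
\end{remark}

\end{document}
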